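\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{rema}[prop]{Remark}

\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\tr}{tr}

\title[On the curvature of the second fundamental form]{On the curvature of the second fundamental form in the light cone and in $\mathbb{R}^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjecture of Palomo, Rodr\'iguez and Romero that a closed spacelike surface in the light cone of Minkowski space is a round sphere if its second fundamental form is nondegenerate and has constant Gaussian curvature. In fact, on every other such surface this curvature takes values on both sides of $2$. We also prove that an ovaloid in $\mathbb{R}^4$ is a round sphere if its second fundamental form has constant scalar curvature. Schneider's theorem of 1972 requires constant sectional curvature for this conclusion. The first result follows from a family of integral identities for Codazzi tensors on surfaces. The second combines an estimate at the critical points of the $\sigma_2$-curvature with a Llarull type theorem for the Gauss map. The latter also extends two theorems of Koutroufiotis to all dimensions.
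\end{abstract}

\maketitle

\section{Introduction}

When the second fundamental form $\II$ of a closed hypersurface is positive definite, it is a Riemannian metric, and one may ask whether the hypersurface must be round if this metric has constant curvature. For constant sectional curvature in Euclidean space, Schneider \cite{S} gave an affirmative answer in 1972.

Many characterizations of the sphere in $\mathbb{R}^3$ by the Gaussian curvature $K_{\II}$ of $\II$ followed, see \cite{K,Si,St}. Surfaces in Riemannian space forms and in de Sitter space were treated in \cite{AAR} and \cite{AR}. For results involving the mean curvature of the second fundamental form, see \cite{HV,V}.

Here we study two cases which Schneider's method does not reach: surfaces in the light cone, and the scalar curvature of $\II$ in dimensions greater than two. All manifolds and maps are smooth, and all manifolds are connected.

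Let $\mathbb{L}^4$ be Minkowski space, with $\langle x,x\rangle=-x_0^2+x_1^2+x_2^2+x_3^2$, and let
\[
\Lambda:=\{x\in\mathbb{L}^4:\ \langle x,x\rangle=0,\ x_0>0\}.
\]
A spacelike immersion $\psi:M^2\to\Lambda$ has a unique normal field $\eta$ in $\mathbb{L}^4$ with $\langle\eta,\eta\rangle=0$ and $\langle\eta,\psi\rangle=1$. Its second fundamental form is
\begin{equation}\label{defII}
\II(X,Y):=\langle d\eta(X),d\psi(Y)\rangle.
\end{equation}
By a round sphere in $\Lambda$ we mean a surface cut out of $\Lambda$ by a spacelike affine hyperplane. Round spheres are totally umbilical, and they have $K_{\II}\equiv2$ regardless of their radius.

Palomo, Rodr\'iguez and Romero \cite{PRR} conjectured that a closed spacelike surface in $\Lambda$ with nondegenerate $\II$ and constant $K_{\II}$ is totally umbilical. Our first theorem proves this in a stronger form.

\begin{theo}\label{cone}
Let $\psi:M^2\to\Lambda$ be a closed spacelike surface with nondegenerate second fundamental form. If $M$ is not a round sphere, then
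\begin{equation}\label{sign}
\min_M K_{\II}<2<\max_M K_{\II}.
\end{equation}
In particular, $K_{\II}$ is constant only on round spheres.
\end{theo}

\begin{rema}
It was proved in \cite{PRR} that $M$ is round if $K_{\II}\equiv2$. It was also observed there that the argument used in de Sitter space \cite{AR} does not handle other constants.
\end{rema}

The form \eqref{defII} is the Schouten tensor of a conformal metric on the unit sphere $(\mathbb{S}^2,g_0)$, see Section \ref{conesec}. Theorem \ref{cone} therefore has the following intrinsic consequence.

\begin{coro}\label{schouten}
Let $u\in C^\infty(\mathbb{S}^2)$ be such that
\begin{equation}\label{Au}
A_u:=-\nabla^2u+du\otimes du-\frac12|\nabla u|^2g_0+\frac12g_0
\end{equation}
is positive definite. If the metric $A_u$ has constant Gaussian curvature, then so does $e^{2u}g_0$.
\end{coro}

\medskip

We turn to Euclidean space. An ovaloid is a closed hypersurface $M^n\subset\mathbb{R}^{n+1}$ whose principal curvatures $\kappa_1,\dots,\kappa_n$ are positive. We write
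\[
H:=\frac1n\sum_i\kappa_i,\qquad \sigma_2:=\sum_{i<j}\kappa_i\kappa_j,\qquad H_2:=\frac{2\sigma_2}{n(n-1)},
\]
and we denote the scalar curvature of $(M,\II)$ by $R_{\II}$.

For $n\geq3$, Schneider's hypothesis is an overdetermined system, and it is natural to ask whether the single equation $R_{\II}=\text{constant}$ is enough. To our knowledge this has not been decided for any $n\geq 3$. Our second theorem settles the case $n=3$.

\begin{theo}\label{R4}
An ovaloid in $\mathbb{R}^4$ whose second fundamental form has constant scalar curvature is a round sphere.
\end{theo}

Theorem \ref{R4} is the case $n=3$, $a=0$ of the next result.

\begin{theo}\label{power}
Let $M\subset\mathbb{R}^{n+1}$ be an ovaloid. Assume either that $n=3$, or that $n\geq4$ and
\begin{equation}\label{pinch}
(n-1)\sum_i\kappa_i^2\leq\Big(\sum_i\kappa_i\Big)^2\quad\text{on }M.
\end{equation}
If $R_{\II}=cH_2^{\,a}$ for some real constants $c$ and $a$, then $M$ is a round sphere.
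\end{theo}

\begin{rema}
We do not know whether \eqref{pinch} can be removed for $n\geq4$, even when $a=0$. It is used only through Lemma \ref{weights}.
\end{rema}

The global ingredient in Theorem \ref{power} is a Llarull type theorem, which needs no pinching.

\begin{theo}\label{llarull}
Let $M\subset\mathbb{R}^{n+1}$, $n\geq3$, be an ovaloid satisfying
\begin{equation}\label{lower}
R_{\II}\geq n(n-1)\sqrt{H_2}\quad\text{on }M.
\end{equation}
Then $M$ is a round sphere.
\end{theo}

Round spheres satisfy \eqref{lower} with equality.

\begin{coro}\label{kout}
Let $M\subset\mathbb{R}^{n+1}$, $n\geq3$, be an ovaloid. If $R_{\II}/H$ or $R_{\II}/\sqrt{H_2}$ is constant, then $M$ is a round sphere.
\end{coro}

For $n=2$, the two statements of Corollary \ref{kout} are due to Koutroufiotis \cite{K}.

\medskip

We now describe the proofs. In dimension two, Schneider's argument evaluates $K_{\II}$ at a maximum point of the product of the principal curvatures, and compares the outcome with the Gauss--Bonnet formula. In the light cone both steps give only the lower bound $2$ for a constant $K_{\II}$. We work instead with the ratio $\rho$ of the arithmetic and geometric means of the principal curvatures. In a principal frame, the connection forms of the two fundamental forms differ by the factor $\rho$. This determines $K_{\II}$ at a maximum point of $\rho$, and it yields a Gauss--Bonnet type identity localized near the umbilics. These two facts give the two inequalities in \eqref{sign}.

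For Theorem \ref{power}, we replace the Gauss--Bonnet formula by Llarull's Dirac operator argument \cite{Ll}, applied to the Gauss map of $(M,\II)$. This requires a bound on the area dilation of the Gauss map, whereas the Gauss--Kronecker curvature controls only its volume dilation. We show that the pointwise estimate used by Schneider remains valid at the critical points of $\sigma_2$, and this supplies the missing bound.

Section \ref{identities} contains the curvature identities and the pointwise estimates. Theorem \ref{llarull} is proved in Section \ref{dirac}, and the remaining results in Section \ref{rigidity}. Two elementary inequalities are collected in Appendix \ref{app}.

\section{Curvature identities and pointwise estimates}\label{identities}

\subsection{Preliminaries}

\subsubsection{Codazzi tensors}

Let $(M,g)$ be a Riemannian manifold with Levi-Civita connection $\nabla$. A symmetric tensor $h=g(B\,\cdot,\cdot)$ is a Codazzi tensor if $\nabla h$ is totally symmetric. In our applications $g$ is the induced metric and $h=\II$. Quantities computed with a positive definite $h$ as the metric carry the index $h$.

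\subsubsection{Surfaces in the light cone}\label{conesec}

We recall some standard facts, see \cite{PR,PRR}. Let $\psi:M^2\to\Lambda$ be closed and spacelike, and write $\psi=e^u(1,x)$ with $x:M\to\mathbb{S}^2$. The induced metric is $e^{2u}x^*g_0$. Hence $x$ is a local diffeomorphism, and so a diffeomorphism. We use it to identify $M$ with $\mathbb{S}^2$, so that $g=e^{2u}g_0$. Every smooth $u$ arises in this way.

Put $\psi_0=(1,x)$ and $\eta_0=\frac12(-1,x)$, and regard tangent vectors of $\mathbb{S}^2$ as elements of $\{0\}\times\mathbb{R}^3$. With the derivatives of $u$ taken in the metric $g_0$, set
\[
\tilde\eta:=\eta_0-\nabla u-\frac12|\nabla u|^2\psi_0.
\]
This vector is null, satisfies $\langle\tilde\eta,\psi_0\rangle=1$, and is orthogonal to $d\psi(Y)=e^u(Y+Y(u)\psi_0)$. Thus $\eta=e^{-u}\tilde\eta$. Since $\langle d\tilde\eta(X),\psi_0\rangle=-\langle\tilde\eta,X\rangle=X(u)$, we get
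\begin{equation}\label{IIA}
\II(X,Y)=\langle d\tilde\eta(X),Y\rangle+X(u)Y(u)=A_u(X,Y).
\end{equation}

\begin{lemm}\label{conefacts}
Assume that $h=\II$ is nondegenerate, and let $\lambda_1,\lambda_2$ be the eigenvalues of $B$. Then:

(i) $h$ is a positive definite Codazzi tensor on $(M,g)$.

(ii) $K_g=\lambda_1+\lambda_2$.

(iii) If $\lambda_1\equiv\lambda_2$, then $M$ is a round sphere, $K_g$ is constant and $K_h\equiv2$.
\end{lemm}

\begin{proof}
At a maximum point of $u$ we have $A_u\geq\frac12g_0$. By nondegeneracy, $h$ is positive definite everywhere. The vectors $d\eta(X)$ are orthogonal to $\eta$ and $\psi$, so $d\eta=d\psi\circ B$. The tangential part of $d(d\eta)=0$ is the Codazzi equation. (For an intrinsic proof that \eqref{Au} is a Codazzi tensor of $e^{2u}g_0$, see \cite[Proposition 4.1]{LLL}.) This proves (i).

By \eqref{IIA}, $\tr B=e^{-2u}(1-\Delta_{g_0}u)=K_g$, which is (ii).

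If $B=\lambda I$, then $\lambda$ is a positive constant by (i). Hence $v:=\eta-\lambda\psi$ is a constant vector, with $\langle v,v\rangle=-2\lambda<0$ and $\langle v,\psi\rangle=1$. So $M$ is a round sphere, $K_g=2\lambda$ and $K_h=K_g/\lambda=2$.
\end{proof}

\subsubsection{Previous results}

We need the following consequence of index theory. In its statement $\mathbb{S}^n$ is the unit sphere.

\begin{prop}[\cite{Ll,LSW}]\label{index}
Let $(M^n,h)$, $n\geq3$, be a closed Riemannian spin manifold with spinor bundle $S$, and let $f:M\to\mathbb{S}^n$ have nonzero degree. Then there is a Hermitian vector bundle $E\to\mathbb{S}^n$ with a unitary connection such that:

(i) its curvature satisfies $\|F^E(\epsilon,\epsilon')\|\leq\frac12$, in operator norm, for every orthonormal pair $\epsilon,\epsilon'$ of tangent vectors;

(ii) the twisted Dirac operator on $S\otimes f^*E$ has nontrivial kernel.
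\end{prop}

For even $n$, one takes a half-spinor bundle of $\mathbb{S}^n$. Its curvature is $-\frac12\bar c(\epsilon)\bar c(\epsilon')$, where $\bar c$ denotes Clifford multiplication, and the twisted operator has nonzero index \cite{Ll}. For odd $n$, one uses the family of connections $\nabla_s$, $0\leq s\leq1$, on a trivial bundle described in \cite[Section 2.3]{LSW}, following \cite{G}. Their curvatures are $-2s(1-s)\bar c(\epsilon)\bar c(\epsilon')$. The twisted operators have spectral flow $-\deg f$ by \cite[Section 3.2]{LSW}, so one of them is not invertible.

\subsection{Integral identities in dimension two}

Let $h$ be a positive definite Codazzi tensor on an oriented surface $(M,g)$, with eigenvalues $\lambda_1\geq\lambda_2$. The function
\[
\rho:=\frac{\tr B}{2\sqrt{\det B}}=\frac{\lambda_1+\lambda_2}{2\sqrt{\lambda_1\lambda_2}}\geq1
\]
is smooth on $M$, and $U:=\{\rho>1\}$ is the set where $\lambda_1>\lambda_2$.

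Near any point of $U$, choose a smooth oriented $g$-orthonormal frame with $Be_i=\lambda_ie_i$, and put $\omega:=g(\nabla e_1,e_2)$. The frame is unique up to a common sign, so $\omega$ is a well-defined $1$-form on all of $U$.

\begin{lemm}\label{connection}
On $U$ we have
\begin{equation}\label{forms}
K_g\,dA_g=-d\omega,\qquad K_h\,dA_h=-d(\rho\,\omega).
\end{equation}
\end{lemm}

For surfaces in $\mathbb{R}^3$, closely related formulas go back to Erard \cite{E}; see also \cite{Si,St}.

\begin{proof}
Let $\theta^1,\theta^2$ be the dual coframe, and write $\omega=a_1\theta^1+a_2\theta^2$. The structure equations are
\[
d\theta^1=\omega\wedge\theta^2,\qquad d\theta^2=-\omega\wedge\theta^1,\qquad d\omega=-K_g\,\theta^1\wedge\theta^2.
\]
Since $(\nabla_Xh)(e_i,e_i)=X(\lambda_i)$ and $(\nabla_Xh)(e_1,e_2)=(\lambda_1-\lambda_2)\omega(X)$, the Codazzi equations read
\[
e_2(\lambda_1)=(\lambda_1-\lambda_2)a_1,\qquad e_1(\lambda_2)=(\lambda_1-\lambda_2)a_2.
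\]
The coframe $\bar\theta^i:=\sqrt{\lambda_i}\,\theta^i$ is $h$-orthonormal, and
\begin{align*}
d\bar\theta^1&=\frac{2\lambda_1a_1-e_2(\lambda_1)}{2\sqrt{\lambda_1}}\,\theta^1\wedge\theta^2
=\frac{\lambda_1+\lambda_2}{2\sqrt{\lambda_1}}\,a_1\,\theta^1\wedge\theta^2=\rho\,\omega\wedge\bar\theta^2,\\
d\bar\theta^2&=\frac{2\lambda_2a_2+e_1(\lambda_2)}{2\sqrt{\lambda_2}}\,\theta^1\wedge\theta^2
=\frac{\lambda_1+\lambda_2}{2\sqrt{\lambda_2}}\,a_2\,\theta^1\wedge\theta^2=-\rho\,\omega\wedge\bar\theta^1.
\end{align*}
So $\rho\,\omega$ is the connection form of $h$ in this coframe, and \eqref{forms} follows.
\end{proof}

\begin{prop}\label{GB}
Let $M$ be as in Theorem \ref{cone} and let $h=\II$.

(i) At every critical point of $\rho$ in $U$, we have $K_h=2\rho^2$.

(ii) Let $\chi\in C^\infty([1,\infty))$ be equal to $1$ near $1$, and let $G(t):=\int_1^t\chi$. Then
\begin{equation}\label{localGB}
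\int_M\chi(\rho)K_h\,dA_h=2\int_M\big(\rho^2\chi(\rho)-\rho\,G(\rho)\big)\,dA_h.
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{conefacts} (ii) and $dA_h=\sqrt{\lambda_1\lambda_2}\,dA_g$,
\begin{equation}\label{gauss}
K_g\,dA_g=2\rho\,dA_h\quad\text{on }M.
\end{equation}
Together with \eqref{forms}, this gives
\begin{equation}\label{drho}
d\omega=-2\rho\,dA_h,\qquad d\rho\wedge\omega=(2\rho^2-K_h)\,dA_h\quad\text{on }U,
\end{equation}
and (i) follows.

For (ii), put $F(t):=t-1-G(t)$. Since $F$ vanishes near $t=1$, the form $F(\rho)\omega$ extends by zero to a smooth form on $M$. By Stokes' theorem and \eqref{drho},
\[
\int_M\Big[F'(\rho)(2\rho^2-K_h)-2\rho F(\rho)\Big]dA_h=0.
\]
Substituting $F'=1-\chi$, we obtain
\begin{equation}\label{outer}
\int_M(1-\chi(\rho))K_h\,dA_h=2\int_M\rho\big(1-\rho\chi(\rho)+G(\rho)\big)\,dA_h.
\end{equation}
On the other hand, the Gauss--Bonnet formula for $h$ and for $g$, together with \eqref{gauss}, gives
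\[
\int_MK_h\,dA_h=4\pi=2\int_M\rho\,dA_h.
\]
Subtracting \eqref{outer} from this yields \eqref{localGB}.
\end{proof}

\subsection{Pointwise estimates for ovaloids}\label{pointwise}

Let $M\subset\mathbb{R}^{n+1}$ be an ovaloid and let $h=\II$, so that $B$ is the shape operator. At a given point, choose a $g$-orthonormal basis with $Be_i=\kappa_ie_i$. The vectors $v_i:=\kappa_i^{-1/2}e_i$ form an $h$-orthonormal basis. Set
\[
C_{ijk}:=\frac12(\nabla_{v_k}h)(v_i,v_j),\qquad \tau_k:=\sum_iC_{iik},
\]
and write $|C|^2=\sum_{i,j,k}C_{ijk}^2$ and $|\tau|^2=\sum_k\tau_k^2$. Note that
\begin{equation}\label{dB}
g\big((\nabla_{v_k}B)e_i,e_i\big)=2\kappa_iC_{iik}.
\end{equation}

The next formula can be found in \cite{S}, see also \cite{HV}. We include the short proof.

\begin{lemm}\label{scal}
$R_{\II}=n(n-1)H+|C|^2-|\tau|^2$.
\end{lemm}

\begin{proof}
Let $L_XY:=\nabla^h_XY-\nabla_XY$. The Koszul formula and the Codazzi equation give $h(L_XY,Z)=\frac12(\nabla_Xh)(Y,Z)$. So $L$ has the totally symmetric components $C_{ijk}$. By the Gauss equation, the curvature of $\nabla=\nabla^h-L$ is
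\begin{align*}
h(Y,Z)BX-h(X,Z)BY={}&R^h(X,Y)Z+[L_X,L_Y]Z\\
&-(\nabla^h_XL)_YZ+(\nabla^h_YL)_XZ.
\end{align*}
Take $X=v_i$ and $Y=Z=v_j$, form the $h$-inner product with $v_i$, and sum over $i$ and $j$. The last two terms cancel by the symmetry of $C$. What remains is
\[
(n-1)\tr B=R_{\II}+|\tau|^2-|C|^2.\qedhere
\]
\end{proof}

Part (i) of the following proposition is the estimate used by Schneider. Part (ii) is the one needed for Theorem \ref{power}.

\begin{prop}\label{critical}
Let $M\subset\mathbb{R}^{n+1}$, $n\geq3$, be an ovaloid. The inequality
\begin{equation}\label{RH}
R_{\II}\geq n(n-1)H
\end{equation}
holds at a point $p\in M$ in each of the following cases:

(i) $p$ is a critical point of $\det B$;

(ii) $p$ is a critical point of $\sigma_2$, and either $n=3$ or the inequality in \eqref{pinch} holds at $p$.
\end{prop}

\begin{proof}
By Lemma \ref{scal}, it suffices to show that $|\tau|^2\leq|C|^2$ at $p$.

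By \eqref{dB}, $v_k(\log\det B)=2\tau_k$. So $\tau=0$ in case (i).

For (ii), put $w_i:=\kappa_i(\tr B-\kappa_i)>0$. Differentiating $2\sigma_2=(\tr B)^2-\tr B^2$ and using \eqref{dB}, we obtain at $p$
\[
0=v_k(\sigma_2)=2\sum_iw_iC_{iik},\qquad k=1,\dots,n.
\]
By Lemma \ref{weights}, $(\sum_iw_i)^2\geq(n-1)\sum_iw_i^2$. Lemma \ref{projection} then gives $\tau_k^2\leq\sum_iC_{iik}^2$ for each $k$. Hence
\[
|\tau|^2\leq\sum_{i,k}C_{iik}^2\leq|C|^2.\qedhere
\]
\end{proof}

\section{A Llarull type theorem}\label{dirac}

In this section we prove Theorem \ref{llarull}. The curvature term is estimated as in \cite{Ll}. Versions of that estimate with a variable area dilation appear in \cite{Li,Gr}.

\begin{proof}[Proof of Theorem \ref{llarull}]
The outward Gauss map $N:M\to\mathbb{S}^n$ is a local diffeomorphism, hence a diffeomorphism. So $M$ is spin and $N$ has nonzero degree. In the notation of Section \ref{pointwise},
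\begin{equation}\label{dN}
dN(v_i)=\sqrt{\kappa_i}\,e_i,
\end{equation}
where the $e_i$ are regarded as an orthonormal basis of the tangent space of $\mathbb{S}^n$. Put
\[
\Psi:=\sum_{i\neq j}\sqrt{\kappa_i\kappa_j}.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\Psi\leq n(n-1)\sqrt{H_2},
\end{equation}
with equality only if all the products $\kappa_i\kappa_j$, $i\neq j$, coincide. Since $n\geq3$, this happens only at umbilical points.

Apply Proposition \ref{index} to $(M,h)$, with $h=\II$ and $f=N$. Let $\phi\not\equiv0$ be in the kernel of the twisted Dirac operator. The Schr\"odinger--Lichnerowicz formula gives
\[
0=\int_M\Big(|\nabla\phi|^2+\frac14R_{\II}|\phi|^2+\langle\mathcal{R}\phi,\phi\rangle\Big)dV_h,
\]
where $\nabla\phi$ is taken with the connection of $S\otimes N^*E$, and
\[
\mathcal{R}=\sum_{i<j}c(v_i)c(v_j)\otimes F^E\big(dN(v_i),dN(v_j)\big).
\]
Each Clifford multiplication $c(v_i)$ is unitary. By \eqref{dN} and Proposition \ref{index} (i),
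\[
\|\mathcal{R}\|\leq\frac12\sum_{i<j}\sqrt{\kappa_i\kappa_j}=\frac14\Psi.
\]
Therefore
\begin{equation}\label{lich}
\int_M\Big(|\nabla\phi|^2+\frac14(R_{\II}-\Psi)|\phi|^2\Big)dV_h\leq0.
\end{equation}

By \eqref{lower} and \eqref{CS}, $R_{\II}\geq\Psi$ on $M$. So \eqref{lich} forces $\nabla\phi=0$. Then $|\phi|$ is a positive constant, and \eqref{lich} gives $R_{\II}\equiv\Psi$. It follows that equality holds in \eqref{CS} at every point. Thus $M$ is totally umbilical, and so it is a round sphere.
\end{proof}

\section{Rigidity results}\label{rigidity}

\subsection{Surfaces in the light cone: proof of Theorem \ref{cone}}

Assume that $M$ is not a round sphere. By Lemma \ref{conefacts} (iii), the open set $U=\{\rho>1\}$ is not empty. Applying Proposition \ref{GB} (i) at a maximum point of $\rho$, we get
\[
\max_MK_{\II}\geq2\max_M\rho^2>2.
\]

For the other inequality, let $0<\epsilon<1$. Choose a smooth function $\chi:[1,\infty)\to[0,1]$ with
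\[
\chi=1\ \text{ on }[1,1+\epsilon/2],\qquad \chi=0\ \text{ on }[1+\epsilon,\infty).
\]
By \eqref{localGB},
\[
\int_M\chi(\rho)(K_{\II}-2)\,dA_h=2\int_M(\rho^2-1)\chi(\rho)\,dA_h-2\int_M\rho\,G(\rho)\,dA_h.
\]
The function $(\rho^2-1)\chi(\rho)$ is at most $3\epsilon$ and vanishes outside $\{1<\rho<1+\epsilon\}$. The function $\rho\,G(\rho)$ is nonnegative, and it is at least $\epsilon/2$ on $\{\rho\geq1+\epsilon\}$. Writing $|\cdot|_h$ for the area in the metric $h$, we obtain
\[
\frac1\epsilon\int_M\chi(\rho)(K_{\II}-2)\,dA_h\leq6\,\big|\{1<\rho<1+\epsilon\}\big|_h-\big|\{\rho\geq1+\epsilon\}\big|_h.
\]
As $\epsilon\to0$, the first set decreases to the empty set and the second increases to $U$. So the right hand side tends to $-|U|_h<0$. Since $\chi\geq0$, it follows that $K_{\II}<2$ somewhere. This proves \eqref{sign}. \qed

\begin{proof}[Proof of Corollary \ref{schouten}]
By \eqref{IIA}, the surface $\psi=e^u(1,x)$ has second fundamental form $A_u$. By Theorem \ref{cone} it is a round sphere, so its induced metric $e^{2u}g_0$ has constant curvature.
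\end{proof}

\subsection{Ovaloids: proof of Theorems \ref{R4} and \ref{power}}

It suffices to prove Theorem \ref{power}. By assumption,
\[
\frac{R_{\II}}{\sqrt{H_2}}=cH_2^{\,a-1/2},
\]
which is a monotone, possibly constant, function of $H_2$. Its minimum over $M$ is therefore attained at a point $p$ where $H_2$ is maximal or minimal. In particular, $p$ is a critical point of $\sigma_2$. By Proposition \ref{critical} (ii) and Maclaurin's inequality $H\geq\sqrt{H_2}$,
\[
\min_M\frac{R_{\II}}{\sqrt{H_2}}=\frac{R_{\II}}{\sqrt{H_2}}(p)\geq n(n-1)\frac{H}{\sqrt{H_2}}(p)\geq n(n-1).
\]
So \eqref{lower} holds, and $M$ is a round sphere by Theorem \ref{llarull}. \qed

\begin{proof}[Proof of Corollary \ref{kout}]
Write $R_{\II}=cP$, where $P=H$ or $P=\sqrt{H_2}$. In both cases $\sqrt{H_2}\leq P\leq H$. At a maximum point of $\det B$, Proposition \ref{critical} (i) gives $cP\geq n(n-1)H\geq n(n-1)P$. Hence $c\geq n(n-1)$. So \eqref{lower} holds on $M$, and Theorem \ref{llarull} applies.
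\end{proof}

\appendix
\section{Algebraic lemmas}\label{app}

\begin{lemm}\label{projection}
Let $w\in\mathbb{R}^n\setminus\{0\}$ satisfy
\begin{equation}\label{wcone}
\Big(\sum_iw_i\Big)^2\geq(n-1)\sum_iw_i^2.
\end{equation}
If $b\in\mathbb{R}^n$ and $\sum_iw_ib_i=0$, then $(\sum_ib_i)^2\leq\sum_ib_i^2$.
\end{lemm}

\begin{proof}
Let $t=\sum_iw_i/\sum_iw_i^2$. Then $\sum_ib_i=\sum_i(1-tw_i)b_i$, and
\[
\sum_i(1-tw_i)^2=n-\frac{(\sum_iw_i)^2}{\sum_iw_i^2}\leq1.
\]
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{lemm}\label{weights}
Let $n\geq3$, $\kappa_1,\dots,\kappa_n>0$ and $w_i=\kappa_i\sum_{j\neq i}\kappa_j$. If $n=3$, or if $(n-1)\sum_i\kappa_i^2\leq(\sum_i\kappa_i)^2$, then \eqref{wcone} holds.
\end{lemm}

\begin{proof}
For $n=3$, put $p_1=\kappa_2\kappa_3$, $p_2=\kappa_1\kappa_3$ and $p_3=\kappa_1\kappa_2$. Then $w=(p_2+p_3,\,p_1+p_3,\,p_1+p_2)$, and
\[
\Big(\sum_iw_i\Big)^2-2\sum_iw_i^2=4(p_1p_2+p_1p_3+p_2p_3)>0.
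\]

In the second case we may assume by homogeneity that $\sum_i\kappa_i=1$. Then $q:=\sum_i\kappa_i^2\leq\frac1{n-1}$ and $\sum_iw_i=1-q$. Put $z_i=w_i/(1-q)$ and $y_i=\kappa_i+z_i$. For $i\neq j$ we have
\[
w_i-w_j=(\kappa_i-\kappa_j)(1-\kappa_i-\kappa_j),\qquad 1-\kappa_i-\kappa_j>0,
\]
so $(\kappa_i-\kappa_j)(y_i-y_j)\geq0$. Moreover,
\[
(1-q)(\kappa_i-z_i)=\kappa_i(\kappa_i-q)=\sum_j\kappa_i\kappa_j(\kappa_i-\kappa_j).
\]
Multiplying by $y_i$ and summing over $i$, we obtain
\[
(1-q)\sum_i(\kappa_i^2-z_i^2)=\sum_{i<j}\kappa_i\kappa_j(\kappa_i-\kappa_j)(y_i-y_j)\geq0.
\]
Thus $\sum_iz_i^2\leq q\leq\frac1{n-1}$. Since $\sum_iz_i=1$, this is \eqref{wcone}.
\end{proof}

\end{document}
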